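# The stability region of two-component quantum droplets from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Bose droplet binds both of its components only in a narrow interval of population ratios. The edges of this interval have been calculated from the Lee-Huang-Yang energy functional. We derive them from a microscopic Hamiltonian, the three-dimensional two-component Bose-Hubbard model at weak coupling, without assuming condensation, uniform density or any functional. We prove that the chemical potentials of a macroscopic droplet in free space are asymptotically piecewise linear in the imbalance, and we give both edges explicitly. At the threshold of self-binding the interval tends to that of Zin, Pylak and Gajda. Away from threshold their coefficient 5/3 is replaced by a function of the interactions. The result determines the dependence of the exact energy on composition one order beyond Lee-Huang-Yang accuracy.

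## I. Introduction

Petrov predicted that two attracting Bose-Einstein condensates can form a liquid stabilized by the Lee-Huang-Yang (LHY) energy [1,2], and such droplets have been observed [3]. Their density ratio is close to $n_1/n_2=s$, where $s^2$ is the ratio $a_{22}/a_{11}$ of the intraspecies scattering lengths. Petrov estimated that a droplet tolerates a relative imbalance of order $\delta b=|a_{12}|/\sqrt{a_{11}a_{22}}-1$. A range of stable ratios was recently measured in a quasi-two-dimensional mixture [4].

Zin, Pylak and Gajda [5] located the edges of this range. They applied the LHY functional to a uniform liquid at zero pressure and required both chemical potentials to be negative. With $\delta\xi=n_2\sqrt{a_{22}}/(n_1\sqrt{a_{11}})-1$, they found

$$-1+\frac53\,\frac{s}{1+s}<-\frac{\delta\xi}{\delta b}<1-\frac53\,\frac1{1+s}.\tag{1}$$

Related studies use the same functional [6,7], a variational approximation [8], or numerical calculations on a one-dimensional lattice [9].

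Equation (1) would not follow from a proof of the LHY energy formula. Across the whole interval the energy per atom changes by a fraction of order $\delta b$, which is the size of the terms that the formula omits. In addition, one must exclude that excess atoms are held on surfaces or in a vapor.

In this paper we overcome both difficulties for contact interactions on a lattice. We insert one atom into the exact ground state and obtain an upper bound on each chemical potential. A weighted sum of the two is already fixed by the leading-order energy, and this forces both bounds to be sharp. A decay estimate removes the surface and the vapor. The main result is Eqs. (23) and (24).

## II. Constraints

We consider bosons of two species $\sigma=1,2$ and equal masses on $\mathbb Z^3$:

$$H=T+\sum_x\Big[\sum_\sigma\frac{g_{\sigma\sigma}}2n_{\sigma x}(n_{\sigma x}-1)+g_{12}n_{1x}n_{2x}\Big].$$

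Here $T=\sum_{\langle xy\rangle}\tau_{xy}$ and $\tau_{xy}=\sum_\sigma(\hat a_{\sigma x}-\hat a_{\sigma y})^\dagger(\hat a_{\sigma x}-\hat a_{\sigma y})$. The one-body kinetic operator $h$ has dispersion $\varepsilon(k)=2\sum_i(1-\cos k_i)$. We write $\int$ for the average over the Brillouin zone and put $W=\int1/\varepsilon$.

The couplings are

$$g_{\sigma\sigma}=\lambda\alpha_\sigma^2,\qquad g_{12}=-\lambda\alpha_1\alpha_2(1-\beta\lambda),\qquad \alpha_1=\frac2{1+s},\quad\alpha_2=\frac{2s}{1+s}.$$

We fix $s>0$ and $0<\beta<W$, and let $\lambda\to0$. Put $r=(\alpha_1-\alpha_2)/2$, and give the atoms "charges" $e_1=\alpha_1$, $e_2=-\alpha_2$. The hard mode, the soft mode and the local interaction scale are

$$q_x=\sum_\sigma e_\sigma n_{\sigma x},\qquad m_x=\lambda\sum_\sigma\alpha_\sigma n_{\sigma x},\qquad u_x=\lambda\sum_\sigma\alpha_\sigma^2n_{\sigma x}=m_x+r\lambda q_x.$$

Their sums over the lattice are $Q$, $\mathcal N$ and $U$. Note that $\lambda|q_x|\le m_x$ and $u_x\le2m_x$. With $\lambda'=\lambda(1-\beta\lambda/2)$, the interaction on a site equals

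$$\tfrac12\lambda'q_x^2+\tfrac14\beta m_x^2-\tfrac12u_x.\tag{2}$$

We measure composition by $z=Q/\mathcal N$. Equivalently we use $Y=-\delta\xi/\delta b$, where $\delta\xi$ is formed from the total numbers $N_1,N_2$. It is an increasing function of $z$. The lattice scattering lengths are $8\pi a_{ij}=g_{ij}/(1+Wg_{ij}/2)$, so for bounded $z$

$$\delta b=\lambda(W-\beta)+O(\lambda^2),\qquad Y=\frac{2z-Wr}{W-\beta}+O(\lambda).\tag{3}$$

Thus $\beta=W$ is the threshold $\delta b=0$, and $\beta=0$ is the collapse line of the bare couplings.

Let $E(N)$ be the infimum of the spectrum on $\mathbb Z^3$ with $N=(N_1,N_2)$ atoms. The volume is free and atoms may escape, so $E$ is subadditive and non-increasing. By Eq. (2), $E\ge-\mathcal N$. The energy of a macroscopic system,

$$\mathcal E(N)=\lim_{n\to\infty}E(nN)/n,$$

therefore extends to a convex homogeneous function. The *chemical potentials* are its derivatives, or any subgradient where it is not differentiable. We write

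$$\mu_1=\lambda\alpha_1(\nu+\zeta),\qquad\mu_2=\lambda\alpha_2(\nu-\zeta),\qquad \mu\cdot N=\nu\mathcal N+\lambda\zeta Q,$$

and define

$$\nu_c(\zeta)=\inf_{N\ne0}\frac{E(N)-\lambda\zeta Q}{\mathcal N}\le-|\zeta|.\tag{4}$$

The inequality comes from a single free atom. By convex duality,

$$\mathcal E/\mathcal N=\max_\zeta\,[\nu_c(\zeta)+\lambda\zeta z],\tag{5}$$

and the chemical potentials at composition $z$ are the maximizing pairs $(\nu_c(\zeta),\zeta)$.

Our question is: *for which compositions does it cost energy to remove atoms of either kind, and how much?*

## III. Bose-Bose droplets

### A. Energy and fluctuations

Define

$$\mathcal B(u)=\tfrac12\int\big[\sqrt{\varepsilon^2+2u\varepsilon}-\varepsilon-u\big],\qquad f(u)=\tfrac14\beta u^2+\mathcal B(u).$$

The function $\mathcal B(u)/u=\int[(1+\sqrt{1+2u/\varepsilon})^{-1}-\frac12]$ is bounded, has positive second derivative for $u>0$, and has slope $-W/4$ at zero. Hence $\mathcal B(u)\ge-Wu^2/4$, and $f(u)/u$ has a unique nondegenerate minimum $\nu_*<0$ at some $u_*>0$. With $\omega=\sqrt{\varepsilon^2+2u_*\varepsilon}$ we have

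$$\nu_*=\tfrac12\beta u_*+\mathcal B_*',\qquad \mathcal B_*':=\mathcal B'(u_*)=-u_*\int\frac{\varepsilon}{\omega(\varepsilon+\omega)}.\tag{6}$$

In Secs. III A–C we fix a small $\Delta>0$ and assume

$$|\zeta|\le|\nu_*|-2\Delta,\qquad\nu\le\nu_*+\sqrt\lambda,\tag{7}$$

so that $\mu_\sigma\le-\Delta\lambda\alpha_\sigma$. We place the system on a torus of side $K$, much larger than all other lengths and divisible by the sides of the cubes used below.

Let $\Psi$ be a ground state of $H-\mu\cdot N$ over all atom numbers, and assume that its eigenvalue is negative. We take it to have definite numbers $N$. By the Perron-Frobenius theorem it is positive and translation invariant, and dropping Bose symmetry does not lower the ground-state energy of any sector. Almost all of the torus may be empty.

Expectations in $\Psi$ are denoted by $\langle\cdot\rangle$, and the lattice scalar product by $(\cdot,\cdot)$. Constants $C,c$ and errors $o(1)$ as $\lambda\to0$ are uniform in $K,\nu,\zeta$.

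Two elementary inequalities will be used. For a real function $G$ of the atomic positions, let $\Gamma G$ be half the sum of its squared changes over all hops of one atom. The Schrödinger equation for $\Psi$, whose energy we call $E_K$, gives

$$\langle G\Psi|H-E_K|G\Psi\rangle=\sum_{\{\mathbf x,\mathbf x'\}}\Psi(\mathbf x)\Psi(\mathbf x')[G(\mathbf x)-G(\mathbf x')]^2\le\langle\Gamma G\rangle,\tag{8}$$

where the sum runs over pairs of configurations related by a hop. Next, on each bond,

$$\frac{(m_x-m_y)^2}{m_x+m_y}\le C\lambda(\tau_{xy}+1).\tag{9}$$

Indeed, for one species put $\hat c_\pm=(\hat a_x\pm\hat a_y)/\sqrt2$. Then $n_x-n_y=\hat c_+^\dagger\hat c_-+\text{h.c.}$, and its square is at most $2(n_x+n_y)(2\hat c_-^\dagger\hat c_-+1)$. Inequality (9) may be multiplied by any nonnegative function that is unchanged when atoms move along the bond.

We now divide the torus into boxes $B$ of side $\ell=\lfloor\lambda^{-1/12}\rfloor$ and use Neumann boundary conditions, as in Ref. [10]. Thus $T_B$ and $h_B$ contain only the bonds inside $B$. The symbols $m_B,u_B$ denote box averages, and $\mathcal N_B,Q_B,U_B$ box sums. Let $\Pi q=q\min(1,R/\|q\|)$, with $R=\lambda^{-3/4}$ and the norm taken in the box.

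**Lemma 1.** *Let $v$ be a function on $[0,12]$ with $\frac12\le v\le8$ and $|v'|\le1$, and put*

$$b_v(u)=\tfrac12\int\big[\sqrt{\varepsilon^2+2u\varepsilon v(\varepsilon)}-\varepsilon\big].$$

*In every sector in which $m_B$ is below a fixed constant,*

$$T_B+\tfrac\lambda2\big(\Pi q,v(h_B)q\big)\ge\ell^3b_v(u_B)-\frac C\ell\big(\mathcal N_B+\lambda\|q\|^2\big).\tag{10}$$

*Proof.* The gap of $h_B$ is at least $\ell^{-2}$. If a potential $V$ has zero mean and $|V|\le C\ell^{-3}$, separating the constant mode and completing the square gives

$$h_B\ge V-(1+C/\ell)\,\ell^{-3}(V,h_B^{-1}V).\tag{11}$$

Set $D(\varepsilon)=v/(1+\sqrt{1+2u_Bv/\varepsilon})$ for $\varepsilon>0$, and $D(0)=0$. Then

$$D+u_BD^2/\varepsilon=v/2\quad(\varepsilon>0),\qquad u_B\int D=b_v(u_B).$$

Write $D$ also for $D(h_B)$, and let $\bar D=\ell^{-3}\operatorname{tr}D$. Since $|\nabla_kD|\le C/|k|$ uniformly in $u_B$, the Riemann sum obeys $\bar D=\int D+O(1/\ell)$.

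Apply Eq. (11) to atom $j$, of charge $e_j$, with the other atoms held fixed and

$$V_j(x)=-\lambda e_j\big(D\,\Pi[q-e_j\delta_{x_j}]\big)(x)-\lambda e_j^2(D_{xx}-\bar D).$$

This potential does not depend on $x_j$, has zero mean, and is bounded by $C\lambda R\le C\ell^{-3}$.

If $\|q\|\le R-2$, the self-terms cancel and

$$\sum_jV_j(x_j)=-\lambda(\Pi q,Dq)+U_B\bar D.$$

Otherwise, since $\Pi$ is 1-Lipschitz, the same formula holds with an error $C\mathcal N_B\le C\ell^3\le C\lambda\|q\|^2/\ell$.

For the quadratic term, $\|V_j+\lambda e_jD\Pi q\|\le C\lambda\ell^{3/2}$ and $\|h_B^{-1}\|\le\ell^2$. Hence

$$\ell^{-3}\sum_j(V_j,h_B^{-1}V_j)\le(1+1/\ell)\,\lambda u_B(\Pi q,D^2h_B^{-1}q)+C\lambda\ell^3\mathcal N_B.$$

Summing Eq. (11) over $j$ and using the two identities for $D$ gives Eq. (10). ∎

Let $d(m)=\min(m,|m-u_*|)$ be the distance of a density from the vacuum and liquid values.

**Lemma 2.** *The state $\Psi$ satisfies:*

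- (a) $\langle T+\lambda\|q\|^2+\|m\|^2\rangle\le C\mathcal N$;
- (b) $\nu=\nu_*+o(1)$ and $\lambda Q=o(\mathcal N)$;
- (c) $\sum_x\langle d(m_x)\rangle\le C\ell^{-1/2}\mathcal N$;
- (d) $\lambda\sum_x\langle q_x^2\,\mathbf 1(|q_x|>2R)\rangle=o(\mathcal N)$;
- (e) $\lambda\langle(q,P(h)q)\rangle\le\mathcal N\int P(\varepsilon)\varepsilon/\omega+o(\mathcal N)$ *for each fixed real polynomial $P$.*

*Proof.* Part (a) follows from Eq. (2), $\mu_\sigma<0$ and the negative eigenvalue.

Dropping the bonds between boxes gives $H-\mu\cdot N\ge\sum_BH_B$. Choose a small $m_0<u_*/2$ and a large $m_1>u_*$. For $m_B>m_1$, Eq. (2) gives $H_B\ge\mathcal N_B+\lambda\|q\|^2/4$. For $m_B\le m_1$, Lemma 1 with $v=1$ gives

$$H_B\ge\ell^3\big[\tfrac14\beta m_B^2+\mathcal B(u_B)\big]-\nu\mathcal N_B-\lambda\zeta Q_B+\tfrac\lambda4\|q\|^2\mathbf 1(\|q\|>2R)-\frac C\ell(\mathcal N_B+\lambda\|q\|^2).$$

If $m_B\le m_0$, the first three terms add up to at least $\Delta\mathcal N_B/2$, by Eq. (7) and $\mathcal B(u)\ge-Wu^2/4$. If $m_B>m_0$, we have

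$$\lambda|Q_B|\le C\sqrt\lambda\,(\mathcal N_B+\lambda\|q\|^2).\tag{12}$$

We may then replace $u_B$ by $m_B$ and drop the term with $\zeta$. For $m_0<m_B\le m_1$ the first three terms are therefore at least $\mathcal N_B[c(m_B-u_*)^2+\nu_*-\nu]$, up to the error already allowed.

Sum over boxes and use (a), Eq. (7) and the negative eigenvalue. This gives (d) and

$$\sum_B\big\langle\mathcal N_B\min\{1,(m_B-u_*)^2\}\big\rangle\le C\mathcal N/\ell.\tag{13}$$

In particular the boxes with $m_0<m_B\le m_1$ hold all but a fraction $C/\ell$ of the atoms, so the same sum gives $\nu\ge\nu_*-C/\ell$. Equations (12) and (13) give $\sum_B\lambda\langle|Q_B|\rangle=o(\mathcal N)$. This proves (b).

By Cauchy-Schwarz, Eq. (13) implies

$$\sum_B\ell^3\langle d(m_B)\rangle\le C\ell^{-1/2}\mathcal N.\tag{14}$$

In a box with $m_B<u_*/2$ we have $\sum_xd(m_x)\le\ell^3d(m_B)$. The other boxes contain at most $C\mathcal N$ bonds. Multiply Eq. (9) by $\mathbf 1(m_B\ge u_*/2)$ and use (a) and Cauchy-Schwarz. The expected sum of $|m_x-m_y|$ over those bonds is then at most $C\sqrt\lambda\mathcal N$. The $L^1$ Poincaré inequality bounds the corresponding sum of $|m_x-m_B|$ by $C\ell\sqrt\lambda\mathcal N$. This proves (c).

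For (e), Eq. (14) gives $\langle\|m\|^2\rangle\ge u_*\mathcal N-o(\mathcal N)$, and (b) gives $U=\mathcal N+o(\mathcal N)$. The negative eigenvalue then implies

$$\big\langle T+\tfrac\lambda2\|q\|^2\big\rangle\le\mathcal N\,b_1(u_*)/u_*+o(\mathcal N).$$

Now take $v=1-tP$ with $t>0$ small. Apply Lemma 1 to the boxes with $m_B\le m_1$, and use positivity in the others. Since $b_v$ is Lipschitz and $b_v(0)=0$, Eqs. (13) and (14), together with the bound on $Q_B$, give

$$\Big\langle T+\tfrac\lambda2\sum_B(q,v(h_B)q)\Big\rangle\ge\mathcal N\,b_v(u_*)/u_*-o(\mathcal N).$$

Subtract these inequalities and use

$$b_1(u_*)-b_v(u_*)=\tfrac12tu_*\int P\varepsilon/\omega+O(t^2).$$

Replacing $\bigoplus_BP(h_B)$ by $P(h)$ affects only sites near the faces of the boxes. By translation invariance and (a), it costs $O(\mathcal N/\ell)$. Let $\lambda\to0$ and then $t\to0$. ∎

### B. Liquid and vacuum

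We next show that the atoms outside the liquid are too few to affect $Q$. Put $L=A\lambda^{-1/2}$, with a large constant $A$ fixed in Lemma 4. Define the smoothed density

$$w_y=\sum_x\pi_L(y-x)\,m_x,\qquad \pi_L(x)\propto e^{-|x|/L},\qquad\sum_x\pi_L(x)=1,$$

where $|x|$ is the graph distance on the torus.

A hop of $y$, or of any atom, changes $w_y$ by a factor of at most $e^{1/L}$. The relative change due to one atom is at most $C/L$ times its share of $w_y$, and the shares sum to one. Counting the hops of $y$ as well as those of the atoms, we get

$$\Gamma\ln w_y\le C/L^2.\tag{15}$$

**Lemma 3.** *For fixed $A$, $\ \sum_y\langle d(w_y)\rangle\le C\ell^{-1/4}\mathcal N$.*

*Proof.* We use the standard product of gradient and potential energies for an interface [11]. Let $S(m)$ be $0$ for $m\le u_*/3$, $u_*$ for $m\ge2u_*/3$, and linear in between. Put $S_x=S(m_x)$. Then $|m_x-S_x|\le Cd(m_x)$, and

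$$(S_x-S_y)^2\le C\,\frac{(m_x-m_y)^2}{m_x+m_y}\,\mathbf 1(m_x+m_y\ge u_*/3).$$

Equation (9) and Lemma 2(a) give $\langle\|\nabla S\|^2\rangle\le C\lambda\mathcal N$.

If $S_x\ne S_y$, either one endpoint has $d\ge u_*/3$, or $|S_x-S_y|=u_*$. Cauchy-Schwarz and Lemma 2(c) therefore give

$$\langle\|\nabla S\|_1\rangle\le C(\lambda\mathcal N)^{1/2}(\ell^{-1/2}\mathcal N)^{1/2}+C\lambda\mathcal N\le C\sqrt\lambda\,\ell^{-1/4}\mathcal N.$$

Finally, $\|w-m\|_1\le2\|m-S\|_1+CL\|\nabla S\|_1$, and $d$ is 1-Lipschitz. ∎

**Lemma 4.** *For each $p\geq1$ there is an $A$ such that $\sum_x\langle m_xw_x^{-p}\rangle\le C\mathcal N$.*

*Proof.* First we treat dilute regions. Apply Lemma 1 with the constant $v=8-C'/\ell$, taking $C'$ large enough to absorb the error $\lambda\|q\|^2/\ell$. Since $b_v(u)\ge uv/2-Cu^2$,

$$\tfrac14T_B+\lambda'\|q\|^2-U_B\ge-C(m_B+1/\ell)\mathcal N_B\qquad(m_B\le1).$$

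Choose a constant $\kappa$ such that the right side is at least $-\Delta\mathcal N_B/4$ for $m_B\le\kappa$. The left side is always at least $-2\mathcal N_B$.

Group the boxes into cubic cells $\mathcal C$ of side $L'\simeq c_0\lambda^{-1/2}$. Call a cell dilute if its mean density is at most $\kappa/8$. In such a cell $\varphi_x=(\sqrt{m_x}-\sqrt\kappa/2)_+$ vanishes on at least half of the sites. The Poincaré inequality and Eq. (9), multiplied by $\mathbf 1(m_x+m_y\ge\kappa/4)$, give

$$\sum_{B\subset\mathcal C}\mathcal N_B\mathbf 1(m_B>\kappa)\le C\|\varphi\|^2\le CL'^2\|\nabla\varphi\|^2\le Cc_0^2(T_{\mathcal C}+\mathcal N_{\mathcal C}/\kappa).$$

For a small enough constant $c_0$, every dilute cell thus satisfies

$$\tfrac12T_{\mathcal C}+\lambda'\|q\|_{\mathcal C}^2-U_{\mathcal C}\ge-\tfrac12\Delta\mathcal N_{\mathcal C}.\tag{16}$$

We now make a weighted estimate of Agmon type [12]. For atom $j$ of species $\sigma$, put $\theta_j=w_{x_j}^{-p/2}$. The argument for Eq. (15) gives $\Gamma\theta_j\le Cp^2L^{-2}\theta_j^2$.

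Since $\Psi$ minimizes $H-\mu\cdot N$, the Hamiltonian of the other atoms is at least $E_K-\mu_\sigma$. Hence $H-E_K\ge h_j+I_j-\mu_\sigma$, where $I_j$ is the interaction of atom $j$ with the rest. Evaluate this in $\theta_j\Psi$, apply Eq. (8), and sum over $j$.

For the kinetic term we use, on each bond of atom $j$,

$$(\theta_x\Psi_x-\theta_y\Psi_y)^2\ge\tfrac12\theta_x^2(\Psi_x-\Psi_y)^2-(\theta_x-\theta_y)^2\Psi_y^2.$$

The interaction term is

$$\sum_j\theta_j^2I_j=\sum_xw_x^{-p}\big(\lambda'q_x^2+\tfrac12\beta m_x^2-u_x\big).$$

Let $\Theta_{\mathcal C}$ be the minimum of $w_x^{-p}$ over $x\in\mathcal C$ and over all rearrangements of the atoms inside $\mathcal C$. It commutes with $T_{\mathcal C}$, and $\Theta_{\mathcal C}\le w_x^{-p}\le e^{CpL'/L}\Theta_{\mathcal C}$ in the cell. For large $A$ we obtain

$$\sum_{\mathcal C}\big\langle\Theta_{\mathcal C}(\tfrac12T_{\mathcal C}+\lambda'\|q\|_{\mathcal C}^2-U_{\mathcal C})\big\rangle+\Big(\Delta-\frac{Cp^2}{A^2}-\frac{Cp}A\Big)\sum_x\langle m_xw_x^{-p}\rangle\le0.$$

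Choose $A$ so that the coefficient of the last sum exceeds $3\Delta/4$. In dilute cells use Eq. (16). In every other cell $w_x\ge c(L'/L)^3\kappa$, so $\Theta_{\mathcal C}$ is bounded and the contribution is at least $-C\mathcal N_{\mathcal C}$. ∎

Take $p=200$ and $\eta=\ell^{-1/8}$, so that $\eta^p\le C\lambda^2$. Let $\chi_y$ be $0$ for $w_y\le\eta$, $1$ for $w_y\ge2\eta$, and linear in $w_y$ in between. Then

$$\sum_y\langle\chi_y^2\rangle\le\frac{\mathcal N}{u_*}+o(\mathcal N),\qquad\sum_y\langle\Gamma\chi_y\rangle=o(\lambda\mathcal N),\qquad\sum_y\langle|q_y|(1-\chi_y^2)\rangle=o(\mathcal N).\tag{17}$$

The first bound follows from $\chi^2\le w/u_*+d(w)/\eta$ and Lemma 3. The second follows from Lemma 3 and $\Gamma\chi\le CL^{-2}d(w)/\eta$, a consequence of Eq. (15). The third follows from Lemma 4 and $|q_y|\le m_y/\lambda$.

### C. Adding one atom

**Lemma 5.** *The composition of $\Psi$ obeys $u_*Q/\mathcal N=\zeta-r\mathcal B_*'+o(1)$.*

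*Proof.* Add an atom of species $\sigma$ at position $y$. By the Perron-Frobenius theorem we need not symmetrize. Following Feynman [13], we multiply the exact ground state by a trial factor:

$$G_y=\chi_y(1+F_y),\qquad F=-\lambda e_\sigma\,\psi(h)\tilde q.$$

Here $\psi$ is a fixed real polynomial, and $\tilde q_x$ is $q_x$ truncated to $[-2R,2R]$. The new atom is not counted in $q$ or $w$. We have $|F|\le C\lambda R=o(1)$.

Adding the atom costs at least $\mu_\sigma$. Equation (8), with the hops of $y$ included, gives

$$\mu_\sigma\sum_y\langle G_y^2\rangle\le\sum_y\Big\langle\Gamma G_y+\big(\lambda'e_\sigma q_y+\tfrac12\beta\lambda\alpha_\sigma m_y\big)G_y^2\Big\rangle.\tag{18}$$

Because $\mu_\sigma<0$, the left side is at least $\mu_\sigma\mathcal N/u_*-o(\lambda\mathcal N)$, by Eq. (17).

On the right, $\sum_y\langle m_yG_y^2\rangle\le\mathcal N+o(\mathcal N)$. By Lemma 2(a,d), $\tilde q$ may be replaced by $q$ in quadratic expressions, and

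$$\sum_y\langle|q_y|F_y^2\rangle\le C\lambda\sup|F|\,\langle\|q\|^2\rangle=o(\mathcal N).$$

The last bound in Eq. (17) removes $\chi$, leaving

$$\sum_y\langle q_yG_y^2\rangle=Q-2\lambda e_\sigma\langle(q,\psi(h)q)\rangle+o(\mathcal N).$$

Next, $\Gamma G\le(1+t)\Gamma F+Ct^{-1}\Gamma\chi$ for any small $t>0$, and the last term is negligible by Eq. (17). The hops of $y$ contribute $\lambda^2\alpha_\sigma^2(\tilde q,h\psi(h)^2\tilde q)$ to $\sum_y\Gamma F_y$.

The hops of an old atom $j$ contribute $\lambda^2\alpha_\sigma^2e_j^2\int\varepsilon\psi^2$, provided $|q|\le R$ on its site and the neighboring sites. Otherwise they contribute at most $C\lambda^2$. By Lemma 2(a), the expected number of sites with $|q|>R$ is at most $C\sqrt\lambda\mathcal N$. Cauchy-Schwarz and the bound on $\|m\|^2$ show that the exceptional atoms form a fraction $O(\lambda^{1/4})$ of the total. Since $U=\mathcal N+o(\mathcal N)$,

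$$\sum_y\langle\Gamma F_y\rangle\le\lambda\alpha_\sigma^2\Big[\lambda\langle(q,h\psi(h)^2q)\rangle+\mathcal N\int\varepsilon\psi^2\Big]+o(\lambda\mathcal N).$$

Insert these estimates into Eq. (18) and apply Lemma 2(b), and Lemma 2(e) with $P=\varepsilon\psi^2-2\psi$. With $z=Q/\mathcal N$ we get

$$\frac{\mu_\sigma}{\lambda\alpha_\sigma}\le\frac{e_\sigma}{\alpha_\sigma}u_*z+\frac{\beta u_*}2+\alpha_\sigma u_*\int\frac\varepsilon\omega\big[(\varepsilon+\omega)\psi^2-2\psi\big]+o(1).$$

The integral is minimized by $\psi=1/(\varepsilon+\omega)$. Polynomials approximate this function in the $L^2$ norm with weight $\varepsilon(\varepsilon+\omega)/\omega$. By Eq. (6), the infimum of the integral term is $\alpha_\sigma\mathcal B_*'$. For the two species we therefore have

$$\nu+\zeta\le u_*z+\tfrac12\beta u_*+(1+r)\mathcal B_*'+o(1),$$

$$\nu-\zeta\le-u_*z+\tfrac12\beta u_*+(1-r)\mathcal B_*'+o(1).$$

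Lemma 2(b) and Eq. (6) give $\nu=\frac12\beta u_*+\mathcal B_*'+o(1)$. The two inequalities thus bound $\zeta-u_*z-r\mathcal B_*'$ by $o(1)$ from both sides. ∎

### D. Region of stability

We first transfer the result from the torus to free space. Choose a function $\vartheta$ on $\mathbb Z^3$ with

$$\sum_{n\in\mathbb Z^3}\vartheta(x+Kn)^2=1,\qquad|\nabla\vartheta|\le C/\sqrt K,$$

which equals one in a fundamental cube except within distance $\sqrt K$ of its faces. The function $\Psi(\mathbf x\bmod K)\prod_j\vartheta(x_j)$ is normalized on $\mathbb Z^3$. Its kinetic energy exceeds that of $\Psi$ by at most $C(N_1+N_2)/K$. Its interaction differs only in the boundary layer. Translation invariance and Lemma 2(a) give

$$E(N)\le E_K+C_\lambda K^{-1/2}\mathcal N.\tag{19}$$

We also need a bound on $\nu_c$. On the torus write $\hat a_{\sigma x}=\sqrt{n_\sigma^0}+\hat b_{\sigma x}$, with

$$n_\sigma^0=\frac{u_*}{2\lambda\alpha_\sigma}.$$

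The combination $\hat c_x=\sqrt{\lambda/u_*}\sum_\sigma e_\sigma\sqrt{n_\sigma^0}\,\hat b_{\sigma x}$ is a canonical boson, and $q_x$ equals $\sqrt{u_*/\lambda}\,(\hat c_x+\hat c_x^\dagger)$ plus terms quadratic in $\hat b$. Put the nonzero momenta of $\hat c$ in the ground state of

$$\sum_k\varepsilon\,\hat c_k^\dagger\hat c_k+\frac{u_*}2\sum_x(\hat c_x+\hat c_x^\dagger)^2,$$

and all other modes in the vacuum. Odd moments vanish in this Gaussian state. Local even moments are bounded uniformly in $K$, because $\int\omega/\varepsilon<\infty$. By Eq. (2), the expectation of $H-\mu\cdot N$ per site tends to $f(u_*)-\nu u_*+O(\lambda)$ as $K\to\infty$.

For $\nu=\nu_*+C\lambda$ with $C$ large, the lowest eigenvalue is therefore below $-c\lambda K^3$. Lemma 2(a) gives $\mathcal N\le CK^3$. Equation (19) then shows that $\nu_c(\zeta)\le\nu_*+C\lambda$.

Fix $|\zeta|<|\nu_*|$ and take $\nu$ slightly above $\nu_c(\zeta)$. Equation (7) holds for a suitable $\Delta$. By Eq. (4), some finitely supported state has a negative expectation of $H-\mu\cdot N$. Every large torus therefore has a negative eigenvalue, and Lemmas 2–5 apply. In particular,

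$$\nu_c(\zeta)=\nu_*+o(1).\tag{20}$$

For every real $\zeta'$, Eqs. (4) and (19) give

$$\nu_c(\zeta')\le\nu-\lambda(\zeta'-\zeta)Q/\mathcal N+C_\lambda K^{-1/2}.$$

Let $K\to\infty$ and then $\nu\downarrow\nu_c(\zeta)$, along subsequences on which $Q/\mathcal N$ converges. By Lemma 5, the limit $z_\lambda(\zeta)$ satisfies

$$\nu_c(\zeta')\le\nu_c(\zeta)-\lambda(\zeta'-\zeta)z_\lambda(\zeta),\qquad u_*z_\lambda(\zeta)=\zeta-r\mathcal B_*'+o(1).\tag{21}$$

Now let $\zeta'$ be any maximizer in Eq. (5) at a composition $z$ for which $\lambda|z|$ stays bounded away from one. Comparing with $\zeta$ and using Eq. (21) gives

$$(\zeta'-\zeta)(z-z_\lambda(\zeta))\ge0.$$

Comparing instead with $\zeta_0=\pm(|\nu_*|-t)$, where the sign is that of $z$, and using Eqs. (4) and (20), gives

$$(1-\lambda|z|)(|\zeta'|-|\nu_*|)\le t+o(1).$$

The same comparison then gives $\nu_c(\zeta')\ge\nu_*-Ct-o(1)$. The opposite bound, $\nu_c(\zeta')\le\nu_*+o(1)$, follows from Eq. (21) at $\zeta=0$. Taking $t$ small and using a fine finite grid of values $\zeta$, we conclude that

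$$\nu_c(\zeta')=\nu_*+o(1),\qquad\zeta'=\big[u_*z+r\mathcal B_*'\big]_{-|\nu_*|}^{|\nu_*|}+o(1).\tag{22}$$

The bracket denotes the nearest point of the indicated interval. Equations (3) and (6) convert Eq. (22) into our main result.

**Theorem.** *Fix $s>0$ and $0<\beta<W$, and define*

$$\Lambda=\frac{4|\nu_*|}{(W-\beta)u_*},\qquad Y_-=-1+(2-\Lambda)\frac s{1+s},\qquad Y_+=1-(2-\Lambda)\frac1{1+s}.\tag{23}$$

*Let $\hat Y$ be the point of $[Y_-,Y_+]$ nearest to $Y=-\delta\xi/\delta b$. As $\lambda\to0$, the chemical potentials of the exact free-space energy $\mathcal E$ satisfy*

$$\begin{aligned}\mu_1&=-g_{11}n_1^0\,\delta b\,\big[Y_+-\hat Y+o(1)\big],\\ \mu_2&=-g_{22}n_2^0\,\delta b\,\big[\hat Y-Y_-+o(1)\big],\end{aligned}\tag{24}$$

*uniformly for $N_1/N_2$ in compact subsets of $(0,\infty)$.*

Both species are thus bound with energies of order $\lambda$ precisely when $Y_-<Y<Y_+$. Beyond an edge, the binding energy of the excess species is $o(\lambda)$. The width of the region is $Y_+-Y_-=\Lambda$, independently of $s$.

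### E. Comparison with previous results

To evaluate the width, put $J(u)=\mathcal B(u)/u+Wu/4$. The minimum condition reads $J'(u_*)=(W-\beta)/4$, so

$$\Lambda=1-\frac{J(u_*)}{u_*J'(u_*)}.$$

With $\gamma=\sqrt{1+2u_*/\varepsilon}$, direct calculation gives $J(u_*)=\int(\gamma-1)^2(\gamma+3)/[8(\gamma+1)]$ and

$$\Lambda=\int\frac{4(\gamma-1)^2}{\gamma(\gamma+1)}\Bigg/\int\frac{(\gamma-1)^2(\gamma^2+3\gamma+4)}{\gamma(\gamma+1)}.\tag{25}$$

Since $\gamma>1$, we always have $0<\Lambda<1/2$.

As $\beta\to W$, the density parameter $u_*$ tends to zero and the healing length becomes much larger than the lattice spacing. Rescaling $k$ by $\sqrt u$ and using dominated convergence gives $J(u)\sim cu^{3/2}$. By convexity this relation may be differentiated. Hence $\Lambda\to1/3$, and Eq. (23) becomes exactly Eq. (1). The interval of Ref. [5] is therefore the threshold limit of a many-body result.

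Away from threshold, the coefficient $5/3$ must be replaced by $2-\Lambda$. As $\beta\to0$, $\gamma\to\infty$ uniformly and $\Lambda\to0$, so the region closes on the scale $\delta b$. Petrov's ratio $\delta\xi=0$ lies inside the region precisely when

$$1-\Lambda<s<\frac1{1-\Lambda}.$$

This extends the bound $s<3/2$ of Ref. [5].

The closest rigorous results concern other quantities or regimes. The LHY energy has been established for one component [14] and for repulsive mixtures with soft potentials [15]. Binding by correlations alone was established for the two-component charged gas [16]. Nam showed that the energy needed to remove one boson can be known more accurately than either total energy, and this was later extended to higher orders [17]. Those last results concern a single confined species in the mean-field limit. Here the system is self-bound, the atom number tends to infinity before $\lambda\to0$, and each species is resolved separately.

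### F. Stable equilibrium for given initial particle number

Suppose that the initial composition has $Y$ strictly between $Y_-$ and $Y_+$, and that $\lambda$ is small. Both chemical potentials are negative. By convexity, every macroscopic loss of atoms, in any proportion, strictly raises $\mathcal E$.

Suppose instead that $Y>Y_+$. By Eq. (24), atoms of the first species can be removed at a cost $o(\lambda)$ each until $Y=Y_+$. Removing more of them, or removing atoms of the second species, costs an energy of order $\lambda$ per atom. To this accuracy, the smallest droplet that retains the full binding energy contains all the minority atoms and lies on the edge. The case $Y<Y_-$ is symmetric. This confirms the static picture of Ref. [5] and extends it to every fixed initial ratio, including ratios for which the uniform functional has no zero-pressure solution.

Finally, Eq. (5) gives $d(\mathcal E/\mathcal N)/dz=\lambda\zeta'$ almost everywhere. Integrating Eq. (22) from the center $Y_c=(Y_++Y_-)/2$, we find inside the region

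$$\frac{\mathcal E}{\mathcal N}(Y)-\frac{\mathcal E}{\mathcal N}(Y_c)=|\nu_*|\,\delta b\left[\frac{(Y-Y_c)^2}{2\Lambda}+o(1)\right].\tag{26}$$

This is the exact symmetry energy of the liquid. It is smaller than the binding energy $|\nu_*|$ by a factor of order $\delta b$.

## IV. Conclusions

We have derived the stability region of a two-component droplet from a many-body Hamiltonian. The theorem gives both edges and both chemical potentials for every $s>0$ and $0<\beta<W$. It contains the interval of Zin, Pylak and Gajda as a limit.

The proof is restricted to equal masses, on-site lattice interactions and weak coupling, with the macroscopic limit taken first. Outside the region we show that the excess species is unbound to order $\lambda$; we do not decide whether a much weaker binding remains. Continuum potentials, finite droplets and the dynamics of evaporation are not treated.
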